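\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}{Example}

\title[Killing--Yano $2$-forms]{Killing--Yano $2$-forms on nilpotent and completely solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the left invariant Killing--Yano $2$-forms on nilpotent Lie groups of arbitrary step and, more generally, on unimodular completely solvable Lie groups. Such a form splits the Lie algebra as an orthogonal product of a factor where the form vanishes and a complex Lie algebra which is at most $2$-step nilpotent. This is the equality case of an inequality for the Cartan--Killing form that holds on every unimodular Lie group. We also prove that every Killing--Yano $2$-form on a compact quotient of a completely solvable Lie group is invariant.
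\end{abstract}

\maketitle

\section{Introduction}

A {\it Killing--Yano tensor} on a Riemannian manifold $(M,g)$ is a field $T$ of skew-symmetric endomorphisms such that
\[ (\nabla_xT)x=0 \qquad \text{for every tangent vector } x, \]
where $\nabla$ is the Levi-Civita connection. This means that the covariant derivative of $\omega=g(T\cdot,\cdot)$ is a $3$-form, and $\omega$ is then called a Killing--Yano $2$-form. The equation, which goes back to Yano \cite{Ya}, says that $T\dot\gamma$ is parallel along each geodesic $\gamma$, so its solutions give quadratic first integrals of the geodesic flow. The solutions with $T^2=-I$ are the nearly K\"ahler structures.

Non-parallel solutions are scarce (see \cite{BMS,Se}), and Lie groups with left invariant metrics are a natural place to look for them. Barberis, Dotti and Santill\'an \cite{BDS} found examples on $2$-step nilpotent groups, where they reduced the equation to the algebraic condition
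\begin{equation}\label{three}
T[x,y]=3[Tx,y].
\end{equation}
Andrada and Dotti \cite{AD} proved that a $2$-step nilpotent group with an invertible left invariant solution is a complex Lie group. Del Barco and Moroianu \cite{dBM} described all the left invariant solutions on $2$-step nilpotent groups in terms of the de Rham decomposition. For low dimensions and for the conformal version of the equation we refer to \cite{ABD,HO1} and to the survey \cite{HO2}. The $2$-step results depend on the simple form that $\nabla$ takes with respect to the center and its orthogonal complement. They leave open whether nilpotent groups of higher step carry further solutions. We show that they do not.

The first part of the paper deals with an arbitrary Killing--Yano tensor that has constant coefficients in some orthonormal frame. Contracting the Jacobi identity with the complex structure is a classical device for K\"ahler Lie algebras (compare \cite{Ha}). We perform one such contraction for each pair of eigenspaces of $T$. The new point is that the resulting identities can be added, with weights which jump when the ratio of two eigenvalues crosses $1$ and $3$, so as to give a sum of non-negative terms (Theorem \ref{identity}).

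In the second part this identity is applied to Lie groups. Theorem \ref{ineq} states that, on any unimodular Lie algebra, the trace of the Cartan--Killing form weighted by $|T|$ is non-positive, and it describes the case of equality. It follows that on a unimodular completely solvable Lie algebra, in particular on a nilpotent one, the Killing--Yano equation is equivalent to \eqref{three} (Theorem \ref{main}). When $T$ is a parallel complex structure this says that the Lie algebra is abelian, which is a consequence of Hano's theorem \cite{Ha}. Finally, in Theorem \ref{invariance} we remove the assumption that $T$ is invariant. This determines all the Killing--Yano $2$-forms on nilmanifolds and on completely solvable solvmanifolds with an invariant metric. It also shows that an irreducible nilpotent Lie group of step at least $3$ has no non-zero Killing--Yano $2$-form, invariant or not.

\section{Preliminaries}

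We fix here the notation and describe the known examples.

\subsection{Metric Lie algebras}

Let $G$ be a simply connected Lie group with Lie algebra $\fg$ and a left invariant Riemannian metric $g$. Tensors on $\fg$ are identified with left invariant tensors on $G$, and $\fg'=[\fg,\fg]$. The Levi-Civita connection is determined by
\begin{equation}\label{LC}
2g(\nabla_xy,z)=g([x,y],z)-g([y,z],x)+g([z,x],y),\qquad x,y,z\in\fg.
\end{equation}
The velocity of a geodesic, left translated to $\fg$, solves $\dot x=\ad_x^tx$. In particular, $\exp(tx)$ is a geodesic when $x\perp\fg'$. If $\{e_j\}$ is an orthonormal basis, then $g(\sum_j\nabla_{e_j}e_j,x)=\tr\ad_x=-\dv x$. Hence, when $\fg$ is unimodular, $\sum_j\nabla_{e_j}e_j=0$ and left invariant vector fields are divergence free.

The Lie algebra $\fg$ is {\it completely solvable} if it is solvable and every $\ad_x$ has only real eigenvalues. Its Cartan--Killing form $B(x,y)=\tr(\ad_x\ad_y)$ is then positive semidefinite. Nilpotent Lie algebras are unimodular and completely solvable. We call $(\fg,g)$ {\it irreducible} if it is not the orthogonal sum of two non-zero ideals.

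\subsection{Killing--Yano tensors}

All tensors, including $g$, are extended complex multilinearly, and $|v|^2=g(v,\bar v)$. For a skew-symmetric endomorphism $T$ of a euclidean space and $a\in\rr$, let $V_a$ be the kernel of $T-iaI$ in the complexification. Then $\overline{V_a}=V_{-a}$, and $g(V_a,V_b)=0$ unless $a+b=0$. We put $|T|=(-T^2)^{1/2}$ and, for a symmetric bilinear form $\beta$,
\[ \langle\beta,|T|\rangle=\sum_j\beta(|T|e_j,e_j). \]

The Killing--Yano tensors of a connected manifold form a finite dimensional vector space (see \cite{Se}). If $T_1,T_2$ are two of them, possibly complex, then $g(T_1\dot\gamma,T_2\dot\gamma)$ is constant along every geodesic $\gamma$.

\subsection{Complex $2$-step nilpotent Lie algebras}

An endomorphism $J$ of $\fg$ with $J^2=-I$ and $J[x,y]=[Jx,y]$ is a {\it bi-invariant complex structure}; it makes $\fg$ a complex Lie algebra. The following lemma is essentially contained in \cite{AD,BDS,dBM}.

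\begin{lem}\label{model}
Let $T$ be a skew-symmetric endomorphism of $(\fg,g)$ satisfying \eqref{three} for all $x,y\in\fg$. Then:
\begin{enumerate}
\item[(i)] $T$ is a Killing--Yano tensor;
\item[(ii)] $\ker T$ and $\im T$ are ideals;
\item[(iii)] $\im T$ is at most $2$-step nilpotent, and $T|T|^{-1}$ is an orthogonal bi-invariant complex structure on it.
\end{enumerate}
\end{lem}

\begin{proof}
Since $T[x,y]$ is skew-symmetric in $x,y$, we have $[Tx,y]=[x,Ty]$. Thus $\tau(x,y,z)=g([Tx,y],z)$ is skew-symmetric in $x,y$, and $g([x,y],Tz)=-3\tau(x,y,z)$. Now \eqref{LC} gives
\[ g((\nabla_xT)y,z)=-\tau(x,y,z)-\tau(y,z,x)-\tau(z,x,y), \]
which proves (i).

For $x\in V_a$ and $y\in V_b$ we have $3ia[x,y]=T[x,y]=3ib[x,y]$, that is,
\begin{equation}\label{graded}
[V_a,V_b]=0\quad(a\ne b),\qquad\qquad [V_a,V_a]\subset V_{3a}.
\end{equation}
So $V_0$, $\bigoplus_{a>0}V_a$ and $\bigoplus_{a<0}V_a$ are ideals. If $a\neq0$, then $[V_a,V_a]$ commutes with $V_a$ because $3a\ne a$, and with every other $V_c$ by the Jacobi identity. This proves (ii) and (iii).
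\end{proof}

\begin{example}\label{ex}
Let $\fg$ be at most $2$-step nilpotent, with an orthogonal bi-invariant complex structure $J$. The endomorphism equal to $J$ on $(\fg')^\perp$ and to $3J$ on $\fg'$ is an invertible solution of \eqref{three}.
\end{example}

\section{Killing--Yano tensors with constant eigenvalues}\label{frames}

Throughout this section $T$ is a Killing--Yano tensor on a Riemannian manifold, and $\{e_j\}$ is a global orthonormal frame in which the matrix of $T$ is constant. The main example is a left invariant tensor with a left invariant frame, but a rotating frame will be needed in \S\ref{noninv}.

Let $\fe$ be the real span of the vector fields $e_j$. We write $\fe^\cc=\bigoplus_aV_a$ and choose unitary bases $\cB_a$ of the $V_a$ such that $\cB_{-a}=\overline{\cB_a}$, the elements of $\cB_0$ being real. If $\cB$ is their union, every vector field can be written as $v=\sum_{z\in\cB}g(v,z)\bar z$. For $x,y,z\in\fe^\cc$ consider the functions
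\begin{gather*}
A(x,y,z)=g(\nabla_xy,z),\qquad H(x,y,z)=g((\nabla_xT)y,z),\\
C(x,y,z)=g([x,y],z)=A(x,y,z)-A(y,x,z).
\end{gather*}
Here $A$ is skew-symmetric in $y,z$ and $H$ is a $3$-form. Moreover,
\begin{equation}\label{HA}
H(x,y,z)=i(b+c)A(x,y,z),\qquad y\in V_b,\ z\in V_c.
\end{equation}

A triple $(a,b,c)$ of real numbers will be called {\it resonant} if $(a+b)(b+c)(c+a)=0$. By \eqref{HA} and the skew-symmetry of $H$, in that case $H$ vanishes on $V_a\times V_b\times V_c$. For a non-resonant triple we have instead
\begin{equation}\label{CH}
C(x,y,z)=-i\,\frac{a+b+2c}{(a+c)(b+c)}\,H(x,y,z),\qquad x\in V_a,\ y\in V_b,\ z\in V_c.
\end{equation}
We set $h(a,b,c)=0$ for resonant triples, and otherwise
\[ h(a,b,c)=\frac{1}{(a+b)^2(b+c)^2(c+a)^2}\sum_{x\in\cB_a,\,y\in\cB_b,\,z\in\cB_c}|H(x,y,z)|^2. \]
This is symmetric in $a,b,c$. When a triple is given, we abbreviate
\[ u_a=(a+b+c)^2-a^2=(b+c)(2a+b+c), \]
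and we define $u_b$, $u_c$ in the same way.

Let $\mu$ be the tensor field with $\mu(x,y)=[x,y]$ for $x,y\in\fe$, and put
\[ \mu_x=\mu(x,\cdot),\qquad \beta(x,y)=\tr(\mu_x\mu_y),\qquad m=\sum_j\nabla_{e_j}e_j. \]
We also introduce the functions
\begin{align*}
N(a,b)&=\sum_{x\in\cB_a,\,y\in\cB_b}g(\mu(\mu(x,y),\bar y),\bar x)=\sum_{x\in\cB_a,\,y\in\cB_b,\,z\in\cB}C(x,y,z)\overline{C(z,y,x)},\\
\rho(a,b)&=\sum_{x\in\cB_a,\,y\in\cB_b,\,z\in\cB_{-a}}|C(x,y,z)|^2.
\end{align*}
Observe that
\begin{equation}\label{sumN}
\sum_aN(a,b)=\sum_{y\in\cB_b}\beta(y,\bar y).
\end{equation}
The Killing--Yano equation allows us to compute every term on the left except $N(-b,b)$.

\begin{lem}\label{valueN}
If $a+b\ne0$, then
\[ N(a,b)=-\varepsilon\rho(a,b)-\sum_cu_au_c\,h(a,b,c), \]
where $\varepsilon=1$ for $a\neq b$ and $\varepsilon=\frac12$ for $a=b$. If $a\ne\pm b$, then $\rho(-a,b)=\rho(a,b)$.
\end{lem}

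\begin{proof}
Let $x\in\cB_a$, $y\in\cB_b$ and $z\in\cB_c$. If $(a,b,c)$ is not resonant, \eqref{CH} gives
\[ C(x,y,z)\overline{C(z,y,x)}=-\frac{(a+b+2c)(2a+b+c)}{(a+c)^2(b+c)(a+b)}\,|H(x,y,z)|^2, \]
and these terms add up to $-u_au_c\,h(a,b,c)$.

Let $(a,b,c)$ be resonant. Since $a+b\neq 0$, \eqref{HA} gives $A(z,y,x)=0$. Hence $C(z,y,x)=A(y,x,z)$, which vanishes unless $c=-a$. Assume that $c=-a$. If $a\ne b$, then also $A(x,y,z)=0$, so that
\begin{equation}\label{rhoA}
C(x,y,z)=-A(y,x,z),\qquad x\in V_a,\ y\in V_b,\ z\in V_{-a},\quad a\ne\pm b.
\end{equation}
The contribution to $N(a,b)$ is therefore $-\rho(a,b)$. As $A(y,x,z)$ is skew-symmetric in $x,z$, \eqref{rhoA} also gives $\rho(-a,b)=\rho(a,b)$. If $a=b$, we may interchange $x$ and $y$ in the sum, and the contribution is
\[ \frac12\sum C(x,y,z)\big(\overline{A(y,x,z)}-\overline{A(x,y,z)}\big)=-\frac12\rho(a,a).\qedhere \]
\end{proof}

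By Lemma \ref{valueN} and \eqref{sumN} all the $N(a,b)$ are real, and so $N(a,-b)=N(-a,b)$.

We write $f_1\equiv f_2$ if $f_1-f_2$ is the divergence of a vector field whose components in the frame $\{e_j\}$ are linear combinations, with constant coefficients, of the functions $C(x,y,z)$. Let $m_b$ be the component of $m$ along $V_b$.

\begin{lem}\label{jacobi}
Let $b\ne0$. Then $N(-a,b)\equiv N(a,b)$ for $a\ne\pm b$, and
\[ N(-b,b)\equiv N(b,b)+|m_b|^2. \]
\end{lem}

\begin{proof}
For any $c$ and any $y\in V_c$ we have $H(\bar y,y,\cdot)=0$, so $\nabla_{\bar y}y$ takes values in $V_c$ by \eqref{HA}. Since $m=\sum_{y\in\cB}\nabla_{\bar y}y$, it follows that $m_c=\sum_{y\in\cB_c}\nabla_{\bar y}y$. Therefore
\[ v:=\sum_{y\in\cB_b}[y,\bar y]=m_{-b}-m_b. \]
Fix $a$ and consider the $1$-form $\kappa=\sum_{x\in\cB_a}g(\mu(x,\cdot),\bar x)$. We pair the Jacobi identity
\[ [[x,y],\bar y]-[[x,\bar y],y]=[x,[y,\bar y]] \]
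with $\bar x$ and sum over $x\in\cB_a$ and $y\in\cB_b$. The result is
\[ N(a,b)-N(a,-b)+\sum_{y\in\cB_b}\big(y(\kappa(\bar y))-\bar y(\kappa(y))\big)=\kappa(v)+\sum_{x\in\cB_a}x\big(g(v,\bar x)\big). \]
For $z\in\fe^\cc$ and a function $f$ we have $z(f)=\dv(fz)+f\,g(z,m)$. Hence the sum on the left is $\equiv\kappa(m_{-b})-\kappa(m_b)=\kappa(v)$. The sum on the right is $\equiv g(v_a,m)$, where $v_a$ is the component of $v$ along $V_a$. Finally, $g(v_a,m)$ vanishes for $a\ne\pm b$ and equals $-|m_b|^2$ for $a=b$.
\end{proof}

These relations will be combined using the weights
\[ \psi(b,a)=\sgn(ab)\cdot\begin{cases}|a|&\text{if } |a|\le|b|,\\ 3|b|&\text{if } |b|<|a|\le3|b|,\\ 5|b|&\text{if } |a|>3|b|.\end{cases} \]
The function $\psi$ is odd in each variable, and $\psi(b,b)=|b|$. Given a triple $(a,b,c)$, we put $W_b=2|b|+\psi(b,a)+\psi(b,c)$, we define $W_a$, $W_c$ in the same way, and we set
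\[ F(a,b,c)=u_bu_cW_a+u_au_cW_b+u_au_bW_c. \]

\begin{lem}\label{positive}
For every non-resonant triple, $F(a,b,c)\ge0$. If $F(a,b,c)=0$, then $abc\ne0$ and $u_au_bu_c=0$.
\end{lem}

\begin{proof}
The function $F$ is symmetric, even and positively homogeneous. So we may assume that $a=1\ge p\ge q$, where $p=|b|$ and $q=|c|$. As the triple is not resonant, $p>0$ and $b,c\neq-1$. We have $W_a=2+b+c>0$ and $u_a=(b+c)W_a$. Thus $F=W_aF_1$, where
\[ F_1=u_bu_c+(b+c)(u_cW_b+u_bW_c). \]
We will use the formulas
\[ u_b=(1+c)(1+c+2b),\qquad u_c=(1+b)(1+b+2c)=u_b+p^2-q^2, \]
and the inequality
\begin{equation}\label{amgm}
u_c^2\ge4(p^2-q^2)u_b,
\end{equation}
which follows from the second one.

\smallskip

(i) {\it Let $b>0$ and $c\ge0$.} Then $u_b,u_c>0$ and $W_b,W_c\geq0$, so $F_1>0$.

\smallskip

(ii) {\it Let $b>0>c$.} Then $p>q$, $u_c>u_b>0$ and $W_b\ge3p-q>0$. Hence
\[ F_1\ge u_b\big(u_c+(p-q)(W_b+W_c)\big). \]
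For $t\ge q$ we have $\psi(q,t)\le3q+\frac23t$. Since $W_c=2q-\psi(q,1)-\psi(q,p)$, this gives
\[ W_b+W_c\ge3p-5q-\tfrac23(1+p)>-2(1+p). \]
On the other hand $u_c\ge2(1+p)(p-q)$, and so $F_1>0$.

\smallskip

(iii) {\it Let $b<0\le c$.} Then $1>p>q$ and $u_c>0$. We have
\[ W_b=2p-\psi(p,1)-q\le-(p+q),\qquad W_c=2q+\psi(q,1)-\psi(q,p)\in[0,4q]. \]
Therefore $F_1\ge u_c^2-(p-q)u_bW_c$. This is clearly positive if $u_b\le0$. If $u_b>0$, it is positive by \eqref{amgm}, because $W_c<4(p+q)$.

\smallskip

(iv) {\it Let $b,c<0$.} Then $p<1$. We have $W_b=q-p-\delta$, where $\delta=2p$ if $p<\frac13$ and $\delta=0$ otherwise, and $W_c=2q-\psi(q,1)+\psi(q,p)\le2q$. Thus
\[ F_1=u_c^2+(p+q)(\delta u_c-u_bW_c),\qquad u_b=(1-q)(1-q-2p). \]
There are four possibilities.
\begin{itemize}
\item If $p<\frac13$, then $u_c\ge u_b>0$ and $\delta\ge W_c$, so $F_1>0$.
\item If $q\ge\frac13$, then $u_b\le0$ and $W_c=\psi(q,p)-q\ge0$, so $F_1\ge u_c^2$.
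\item If $q<\frac13\le p\le3q$, then $W_c=0$ and $F_1=u_c^2$.
\item If $p\ge\frac13$ and $p>3q$, then $W_c=2q<p-q$. So $F_1\ge u_c^2$ when $u_b\le0$, and $F_1>0$ by \eqref{amgm} when $u_b>0$.
\end{itemize}

In all cases $F_1\ge0$. Equality can occur only in (iv), and only if $u_c=0$.
\end{proof}

We now define
\[ R=\sum_b\sum_{a\ne-b}|b|\,\rho(a,b),\qquad\quad S=\frac16\sum_{a,b,c}F(a,b,c)\,h(a,b,c). \]
By Lemma \ref{positive}, every term of these two sums is non-negative.

\begin{teo}\label{identity}
Let $T$ be a Killing--Yano tensor with constant matrix in an orthonormal frame. Then
\[ R+S\equiv g(|T|m,m)-\langle\beta,|T|\rangle. \]
\end{teo}

\begin{proof}
Let $b\neq0$. As $\psi(b,a)$ is odd in $a$, Lemma \ref{jacobi} gives $\sum_a\psi(b,a)N(a,b)\equiv-|b||m_b|^2$. Together with \eqref{sumN}, this yields
\[ |b|\,|m_b|^2-|b|\sum_{y\in\cB_b}\beta(y,\bar y)\equiv-\sum_a\big(|b|+\psi(b,a)\big)N(a,b). \]
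The coefficient of $N(-b,b)$ is zero, and Lemma \ref{valueN} applies to the other terms. Using $\rho(-a,b)=\rho(a,b)$ for $a\ne\pm b$, and symmetrizing in $a$ and $c$, we find that the right hand side equals
\[ \sum_{a\ne-b}|b|\,\rho(a,b)+\frac12\sum_{a,c}u_au_cW_b\,h(a,b,c). \]
This expression vanishes for $b=0$. Summing over $b$ and using the symmetry of $h$, we obtain the theorem.
\end{proof}

\begin{corol}\label{kernel}
Suppose that $R=S=0$, and let $w\in V_0$. Then $H(w,\cdot,\cdot)=0$. Moreover, $\mu_w$ preserves $V_b$ for every $b\ne0$ and is skew-symmetric on $\im T$.
\end{corol}

\begin{proof}
The first assertion follows from Lemma \ref{positive}. Let $y\in V_b$ with $b\ne0$, and let $z\in V_c$. If $c=0$, then $C(w,y,z)=0$ because $\rho(0,b)=0$. If $c\ne0$, then $A(y,w,z)=0$ by \eqref{HA}. So $C(w,y,z)=A(w,y,z)$, which is skew-symmetric in $y,z$ and vanishes unless $c=-b$.
\end{proof}

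\section{Killing--Yano tensors on unimodular Lie groups}

We apply Theorem \ref{identity} first to left invariant tensors, and then to tensors that transform under a character of the group.

\subsection{Left invariant tensors}

The next result holds whether or not the Lie algebra is solvable.

\begin{teo}\label{ineq}
Let $T$ be a Killing--Yano tensor on a unimodular metric Lie algebra $(\fg,g)$ with Cartan--Killing form $B$. Then
\[ \langle B,|T|\rangle\le0. \]
Equality holds if and only if the following conditions are satisfied:
\begin{enumerate}
\item[(i)] $\im T$ is an ideal, and \eqref{three} holds for all $x,y\in\im T$;
\item[(ii)] $\ker T$ is a subalgebra, and it acts on $\im T$ by skew-symmetric derivations that commute with $T$.
\end{enumerate}
\end{teo}

\begin{proof}
We take $\fe=\fg$ in Section \ref{frames}. Then $\beta=B$ and $m=0$. The relation $\equiv$ is an equality, since left invariant vector fields are divergence free. Theorem \ref{identity} becomes
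\[ \langle B,|T|\rangle=-R-S\le0. \]
If (i) holds, then $\im T$ is a nilpotent ideal by Lemma \ref{model}. So $B$ vanishes on it, and we have equality.

Conversely, assume that $R=S=0$. Since $H(w,\cdot,\cdot)=0$ for $w\in V_0$, \eqref{HA} shows that $\ker T$ is a subalgebra. The rest of (ii) is contained in Corollary \ref{kernel}. To prove (i), we first determine the triples on which $H$ is non-zero. Fix $b\ne0$ and consider the finitely supported function
\[ f(a)=\sum_cu_au_c\,h(a,b,c),\qquad a\in\rr. \]
By Lemma \ref{positive}, a non-zero term of this sum has $u_b=0$, that is, $c=-a-2b$. Consequently $f(a)=f(-a-2b)$. Next, $f(b)=0$ because $u_a=0$ for the triple $(b,b,-3b)$, and $f(-b)=0$ by resonance. For $a\neq\pm b$, Lemmas \ref{valueN} and \ref{jacobi} give $f(a)=f(-a)$. Thus $f$ is even and has period $2b$, so it vanishes identically.

Suppose that $h(a,b,c)\ne0$. Then $a,b,c$ are non-zero, and the previous paragraph, applied to each of them, gives $u_au_c=u_bu_c=u_au_b=0$. So two of the numbers $u_a,u_b,u_c$ vanish, and this forces
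\begin{equation}\label{active}
(a,b,c)\ \text{ to be a permutation of }\ (\lambda,\lambda,-3\lambda),\qquad\lambda\ne0.
\end{equation}
In particular, $N(b,b)=0$ for $b\ne0$ by Lemma \ref{valueN}, and then $N(-b,b)=0$ by Lemma \ref{jacobi}.

We now compute $N(-b,b)$ directly. Let $x\in V_{-b}$, $y\in V_b$ and $z\in V_c$. By \eqref{HA}, $C(x,y,z)=0$ unless $c=\pm b$. If $c=b$, then $C(z,y,x)=0$ because $\rho(b,b)=0$. If $c=-b$, then
\[ C(x,y,z)=-A(x,z,y),\qquad C(z,y,x)=-A(z,x,y), \]
and these are equal because $\rho(-b,-b)=0$. Hence
\[ 0=N(-b,b)=\sum_{x,z\in\cB_{-b},\ y\in\cB_b}|A(x,z,y)|^2. \]
This holds for every $b\ne0$. Together with \eqref{rhoA} and $R=0$, it shows that $A$ vanishes on $V_a\times V_c\times V_{-c}$ for all $a\ne0$ and all $c$.

Finally, let $x\in V_a$, $y\in V_b$ and $z\in V_c$, with $a,b\ne0$. If $(a,b,c)$ is resonant, the last statement and \eqref{HA} give $C(x,y,z)=0$. If it is not, \eqref{CH} and \eqref{active} give $C(x,y,z)=0$ unless $a=b$ and $c=-3a$. So \eqref{graded} holds for all $a,b\ne0$, and this is equivalent to (i).
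\end{proof}

The classification of the left invariant solutions follows.

\begin{teo}\label{main}
Let $(\fg,g)$ be a unimodular completely solvable metric Lie algebra, for instance a nilpotent one. A skew-symmetric endomorphism $T$ is a Killing--Yano tensor if and only if
\[ T[x,y]=3[Tx,y]\qquad\text{for all }x,y\in\fg. \]
In this case $\fg=\ker T\times\im T$ is an orthogonal product of ideals, and $\im T$ is at most $2$-step nilpotent and has an orthogonal bi-invariant complex structure.
\end{teo}

\begin{proof}
Let $T$ be a Killing--Yano tensor. As $B$ is positive semidefinite, equality holds in Theorem \ref{ineq}. For $w\in\ker T$, the restriction of $\ad_w$ to $\im T$ is skew-symmetric and has real eigenvalues, so it is zero. Thus $\fg=\ker T\times\im T$, and \eqref{three} holds on all of $\fg$. The remaining assertions are given by Lemma \ref{model}.
\end{proof}

\subsection{Tensors that are not assumed to be invariant}\label{noninv}

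We show next that, apart from the effect of a euclidean factor, a nilpotent group has no other solutions, and that the same is true of compact quotients of completely solvable groups.

\begin{teo}\label{invariance}
Let $G$ be a simply connected, unimodular, completely solvable Lie group with a left invariant metric.
\begin{enumerate}
\item[(i)] Every Killing--Yano tensor of bounded norm on $G$ is left invariant.
\item[(ii)] If $G$ is nilpotent and no non-zero central element of $\fg$ is orthogonal to $\fg'$, then every Killing--Yano tensor on $G$ is left invariant.
\end{enumerate}
\end{teo}

The proof rests on two lemmas. In both, $G$ is as in the theorem and $Z\ne0$ is a skew-symmetric endomorphism of $\fg^\cc$. We assume that $e^{r+is}Z$ is a complex Killing--Yano tensor, where $r,s:G\to\rr$ are Lie group homomorphisms.

\begin{lem}\label{character}
If $G$ is nilpotent, then $r=0$. For any $G$, if $r=0$ and $s\ne0$, then $Z^2=0$.
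\end{lem}

\begin{proof}
Let $\chi$ be a complex valued linear form on $\fg$, and let $P\neq 0$ be a polynomial such that
\begin{equation}\label{darboux}
dP_x(\ad_x^tx)+\chi(x)P(x)=0,\qquad x\in\fg.
\end{equation}
If $\xi\perp\fg'$ and $x=\xi+y$, then $\ad_x^tx=\ad_\xi^ty+\ad_y^ty$. So the lowest non-zero homogeneous part $Q$ of $y\mapsto P(\xi+y)$ satisfies $dQ_y(\ad_\xi^ty)=-\chi(\xi)Q(y)$. It follows that $-\chi(\xi)$ is an integer combination of eigenvalues of $\ad_\xi$. Hence $\chi(\xi)$ is real, and it is zero if $\fg$ is nilpotent.

Pairing the tensor $e^{r+is}Z$ with its conjugate along geodesics, we see that $P(x)=|Zx|^2$ satisfies \eqref{darboux} with $\chi=2\,dr$. Taking $\xi$ dual to $dr$, we get the first assertion. If $r=0$, we pair the tensor with itself: $P(x)=g(Zx,Zx)$ satisfies \eqref{darboux} with $\chi=2i\,ds$. Taking $\xi$ dual to $ds\neq0$, we conclude that $P=0$. Since $Z^2$ is symmetric, it vanishes.
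\end{proof}

\begin{lem}\label{unitary}
If $r=0$, then $s=0$.
\end{lem}

\begin{proof}
Suppose that $\theta=ds\ne0$, and let $\xi\in\fg$ be dual to $\theta$. We will apply Theorem \ref{identity} to the real Killing--Yano tensor $T=e^{is}Z+e^{-is}\bar Z$.

\smallskip

{\it Step 1: a rotating frame.} By Lemma \ref{character}, $U=\im Z$ is isotropic, so $U\cap\bar U=0$. The map $Z$ sends $\bar U$ isomorphically onto $U$, and it vanishes on $U$ and on $(U\oplus\bar U)^\perp$. Let $K$ be the real skew-symmetric endomorphism of $\fg$ equal to $i/2$ on $U$, to $-i/2$ on $\bar U$ and to $0$ on $(U\oplus\bar U)^\perp$. Put $T_t=e^{it}Z+e^{-it}\bar Z$ for $t\in\rr$. Then
\begin{equation}\label{K}
KT_t=-T_tK,\qquad T_t=e^{tK}T_0e^{-tK},\qquad T_t^2=T_0^2,\qquad T_0T_{\pi/2}=-2KT_0^2.
\end{equation}
In particular $|T|$ and $\im T$ are left invariant, and $2K$ is an orthogonal complex structure on $\im T$.

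The space of vector fields $\fe=\{e^{sK}x:x\in\fg\}$ is spanned by an orthonormal frame in which $T$ is constant. From now on the notation of Section \ref{frames} refers to this frame. We have
\begin{equation}\label{twist}
\mu_xy=\ad_xy+\theta(x)Ky-\theta(y)Kx,\qquad m=K\xi,
\end{equation}
where $\ad$ is regarded as a left invariant tensor. Define a vector field $\zeta$ by $g(\zeta,x)=\tr(\mu_xK)$, and let $\|K\|^2=-\tr K^2$. Since $\theta$ vanishes on $\fg'$, we get $\theta(\mu_xKx)=\theta(x)\theta(K^2x)-\theta(Kx)^2$. Solving \eqref{twist} for $\ad_x$ and taking the trace of the square, we then obtain
\[ B(x,x)=\beta(x,x)-2\theta(x)g(\zeta,x)-\theta(Kx)^2-\|K\|^2\theta(x)^2. \]
Note that $\theta(Kx)=-g(m,x)$. We sum over $x=|T|^{1/2}e_j$ and apply Theorem \ref{identity}:
\begin{equation}\label{mean}
R+S+\|K\|^2g(|T|\xi,\xi)+2g(|T|\xi,\zeta)+\langle B,|T|\rangle\equiv0.
\end{equation}
The functions $C(x,y,z)$, and all the terms of \eqref{mean}, are $4\pi$-periodic functions of $s$. So the left hand side is the divergence of a field $\sum_jf_j(s)x_j$, with $x_j\in\fg$ and $f_j$ periodic. By unimodularity this divergence is $\sum_j\theta(x_j)f_j'(s)$. Therefore the left hand side of \eqref{mean} has mean value zero over a period.

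\smallskip

{\it Step 2: a symmetry.} For $a,b\ne0$ put
\[ \eta(a,b)=\sum_{x,z\in\cB_a,\ y\in\cB_b}|A(x,z,y)|^2. \]
We claim that $\eta(-a,b)=\eta(a,b)$ if $|a|\ne|b|$. The distributions $E=V_a\oplus V_{-a}$ and $E'=V_b\oplus V_{-b}$ are orthogonal and left invariant. Hence $\Phi(x,z,y)=g(\nabla_xz,y)$ defines a left invariant tensor on $E\times E\times E'$. By \eqref{HA} it vanishes when one of $x,z$ lies in $V_a$ and the other in $V_{-a}$. This means that $\Phi(Tx,Tz,y)=-a^2\Phi(x,z,y)$ at every point. As $\Phi$ is left invariant and $s$ is onto, the same relation holds with any $T_t$ in place of $T$. By \eqref{K} we have $T_0T_{\pi/2}=2a^2K$ on $E$, and so $\Phi(2Kx,2Kz,y)=\Phi(x,z,y)$. Since $2K$ maps $V_a$ unitarily onto $V_{-a}$, the claim follows.

\smallskip

{\it Step 3: an estimate for $\zeta$.} We show that there is a constant $k<1$ such that
\begin{equation}\label{estimate}
g(|T|\zeta,\zeta)\le k\,\|K\|^2(R+S).
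\end{equation}
For $y\in\cB$ we have
\[ g(\zeta,y)=\sum_{a\ne0}\ \sum_{x,z\in\cB_a}g(K\bar z,\bar x)\,C(y,x,z). \]
The coefficients $g(K\bar z,\bar x)$ are skew-symmetric in $x,z$, and their squared moduli add up to $\|K\|^2$. By the Cauchy--Schwarz inequality,
\[ g(|T|\zeta,\zeta)\le\|K\|^2\sum_{a,b\ne0}D(a,b), \]
where
\[ D(a,b)=\frac{|b|}4\sum_{x,z\in\cB_a,\ y\in\cB_b}|C(y,x,z)-C(y,z,x)|^2. \]
For $x,z\in V_a$ and $y\in V_b$, \eqref{HA} gives
\[ C(y,x,z)=A(y,x,z)+A(x,z,y)=\frac{3a+b}{2a}\,A(x,z,y). \]
If $b=-a$, it follows that $D(a,-a)=\frac14|a|\rho(a,a)$, and the sum of these terms is at most $R/4$. If $b\ne-a$, then $A(x,z,y)$ is skew-symmetric in $x,z$, and
\[ D(a,b)=\frac{|b|(3a+b)^2}{4a^2}\,\eta(a,b),\qquad h(a,a,b)=\frac{\eta(a,b)}{4a^2(a+b)^2}. \]
Let $S(a,b)$ be the part of $S$ that comes from the permutations of $(a,a,b)$. Since $F(a,a,a)=768|a|^5$, we have $S(a,a)=8|a|\eta(a,a)=2D(a,a)$.

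Let now $|a|\ne|b|$. For the triple $(a,a,b)$ we have $u_a=(a+b)(3a+b)$ and $u_b=4a(a+b)$, and $S(a,b)=\frac12F(a,a,b)h(a,a,b)$. This gives
\begin{gather*}
S(a,b)=D(a,b)+\frac{L(a,b)}{4a^2}\,\eta(a,b),\\
L(a,b)=4a(3a+b)\big(3|a|+\psi(a,b)\big)+(3a+b)^2\psi(b,a).
\end{gather*}
Each of the factors $a(3a+b)$ and $3|a|+\psi(a,b)$ is negative exactly when $b/a<-3$. So the first summand of $L$ is never negative, and for $ab>0$ we get
\[ L(a,b)+L(-a,b)\ge12\,ab\,\psi(b,a)>0. \]
By Step 2, both $S(a,b)+S(-a,b)$ and $D(a,b)+D(-a,b)$ are constant multiples of $\eta(a,b)$, and we have just seen that the first constant is strictly larger. There are finitely many pairs $(a,b)$, and all the terms of $S$ are non-negative. This proves \eqref{estimate}.

\smallskip

{\it Step 4: conclusion.} From \eqref{estimate} and the Cauchy--Schwarz inequality,
\[ 2|g(|T|\xi,\zeta)|\le\sqrt k\,\big(R+S+\|K\|^2g(|T|\xi,\xi)\big). \]
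The left hand side of \eqref{mean} has mean value zero and $\langle B,|T|\rangle\geq0$. Hence $R=S=0$ and $T\xi=0$. Then $K\xi=0$, so $\xi\in V_0$. By Corollary \ref{kernel}, $\mu_\xi$ preserves $\im T$, where it is skew-symmetric and commutes with $T$. By \eqref{twist}, $\mu_\xi=\ad_\xi+|\xi|^2K$. Thus the restriction of $\ad_\xi$ to $\im T$ is skew-symmetric with real eigenvalues, and so it is zero. It follows that $K$ commutes with $T$ on $\im T$. This contradicts \eqref{K}, since $K$ and $T$ are invertible there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
Using left translations, we regard Killing--Yano tensors as functions $G\to\mathfrak{so}(\fg)$. They form a finite dimensional space $\cK$, on which $G$ acts continuously by translation. The fixed subspace $\cK_0$ consists of the left invariant tensors, and the common eigenvectors in $\cK^\cc$ have the form $e^{r+is}Z$.

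(i) The bounded tensors form an invariant subspace, on which $G$ preserves the supremum norm. The closure of the image of $G$ in the linear group of this subspace is compact, connected and solvable, hence a torus. So every bounded tensor is a sum of eigenvectors $e^{is}Z$, and these are left invariant by Lemma \ref{unitary}.

\smallskip

(ii) Since $G$ is nilpotent, $\cK^\cc$ is the sum of its generalized weight spaces, and each of them contains a common eigenvector. By Lemmas \ref{character} and \ref{unitary}, the action is unipotent. Suppose that $\cK\ne\cK_0$. By Engel's theorem there is $T\in\cK\setminus\cK_0$ which is fixed modulo $\cK_0$. Then $T-T(e)$ is a non-trivial homomorphism $G\to\cK_0$. Let $x\mapsto P_x$ be its differential, which vanishes on $\fg'$.

Let $\fa=(\fg')^\perp$ and $w\in\fa$. Along the geodesic $\exp(tw)$ the function
\[ g(Tw,P_ww)=g(T(e)w,P_ww)+t\,|P_ww|^2 \]
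is constant, so $P_ww=0$. Consequently $P_wx=-P_xw$ for $x\in\fa$. By Theorem \ref{main} all the $P_x$ satisfy \eqref{three}. Hence $P_w[w,\fg]=0$ and, for $x\in\fa$ and $y\in\fg$,
\[ P_w[x,y]=3[P_wx,y]=-3[P_xw,y]=-3[w,P_xy]. \]
Therefore $P_w^2[x,y]=0$, and $P_w[x,y]=0$ because $P_w$ is skew-symmetric. As $\fa$ generates $\fg$, we have $\fg'=[\fa,\fg]$, and so $P_w$ vanishes on $\fg'$. Its image is then orthogonal to $\fg'$, and it is central by \eqref{three}. The hypothesis gives $P_w=0$ for all $w\in\fa$, a contradiction.
\end{proof}

A left invariant metric on $G$ descends to the quotient by any discrete subgroup $\Gamma$, and we call the induced metric invariant.

\begin{corol}
Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected completely solvable Lie group, for instance a nilmanifold, with an invariant metric. The Killing--Yano tensors on $M$ are exactly those induced by the skew-symmetric solutions of \eqref{three} on $\fg$. There is one that is invertible at some point if and only if $\fg$ is at most $2$-step nilpotent and has an orthogonal bi-invariant complex structure.
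\end{corol}

\begin{proof}
The group $G$ is unimodular \cite[Lemma 6.2]{Mi}, and tensors on $M$ lift to bounded tensors on $G$. It remains to apply Theorems \ref{invariance} and \ref{main} and Example \ref{ex}.
\end{proof}

\begin{corol}
Let $G$ be a simply connected non-abelian nilpotent Lie group with a left invariant metric, and assume that $(\fg,g)$ is irreducible. Then $G$ has a non-zero Killing--Yano tensor, invariant or not, if and only if $\fg$ is $2$-step nilpotent and has an orthogonal bi-invariant complex structure. In that case the tensor is unique up to a constant factor.
\end{corol}

\begin{proof}
A non-zero central element orthogonal to $\fg'$ would span an orthogonal direct factor. So all the Killing--Yano tensors are left invariant by Theorem \ref{invariance}, and the first assertion follows from Theorem \ref{main} and Example \ref{ex}. By \cite{dBM}, the left invariant Killing--Yano $2$-forms on an irreducible $2$-step nilpotent Lie group form a space of dimension at most one.
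\end{proof}

\begin{rem}
Neither hypothesis of Theorem \ref{main} can be dropped. The Lie algebra with $[e_1,e_2]=e_2$ is completely solvable and K\"ahler, but not unimodular. The $4$-dimensional Lie algebra with orthonormal basis $e_1,\dots,e_4$ and brackets $[e_1,e_3]=e_4$, $[e_1,e_4]=-e_3$ is unimodular and solvable, and $Je_1=e_2$, $Je_3=e_4$ defines a parallel complex structure on it. Concerning Theorem \ref{invariance}, the contraction of a non-zero constant $3$-form on $\rr^n$ with the position vector is a Killing--Yano $2$-form that is neither bounded nor invariant. We do not know a classification for unimodular solvable Lie algebras whose adjoint operators have non-real eigenvalues; as the second example shows, the inequality of Theorem \ref{ineq} can then be strict.
\end{rem}

\end{document}
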